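\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Symmetry of spherical Onsager vortices up to mass $16\pi$ in a field of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every solution of the mean field equation for the spherical Onsager vortex with mass at most $16\pi$ is symmetric about a plane through the axis of the external field, whatever the strength of the field. We also show that a solution is axially symmetric as soon as its gradient vanishes at the pole where the weight is largest. This reduces a conjecture of C.-S. Lin to a single scalar equation. The main tool is a Carleman type inequality for the difference of two solutions, which holds with no sign condition on the Laplacian of the logarithm of the weight.
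\end{abstract}

\section{Introduction}

Let $\Sp\subset\mathbb R^3$ be the unit sphere, with poles $N=(0,0,1)$ and $S=-N$. For $\beta>0$ and $\gamma\ge0$, the mean field equation for the spherical Onsager vortex is
\begin{equation}\label{onsager}
\Delta u+\frac{e^{\beta u-\gamma x_3}}{\int_{\Sp}e^{\beta u-\gamma x_3}}-\frac1{4\pi}=0\quad\text{on }\Sp .
\end{equation}
Lin \cite{Lin} proved that for $\beta<8\pi$ the solution is unique up to a constant and axially symmetric, that is, a function of $x_3$. In \cite{LinDuke} he obtained axial symmetry for $\beta$ slightly above $8\pi$. He also proposed the following.\\ \\
{\bf Conjecture.} (\cite{Lin}; see also \cite{GM,BGJM}) \textit{If $\gamma>0$ and $\beta\le16\pi$, then every solution of \eqref{onsager} is axially symmetric.}\\

Gui and Moradifam reached the mass $16\pi$ for weak fields by means of their Sphere Covering Inequality.\\ \\
{\bf Theorem A.} (\cite{GM}) \textit{If $8\pi<\beta\le16\pi$ and $0\le\gamma\le\frac{\beta}{8\pi}-1$, then every solution of \eqref{onsager} is symmetric about a plane containing the $x_3$-axis.}\\

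Bartolucci, Gui, Jevnikar and Moradifam \cite{BGJM} extended this to a larger, but still bounded, set of $\gamma$. The restriction comes from Bol's inequality, which requires the weight to be log-subharmonic after stereographic projection. The planar uniqueness theorems of \cite{Suzuki,GMU} rest on the same inequality. In \eqref{onsager} this condition fails near $S$ when the field is strong, and the defect tends to infinity with $\gamma$. Our main result removes the restriction.

\begin{theorem}\label{main}
Let $0<\beta\le16\pi$ and $\gamma\ge0$. Then every solution of \eqref{onsager} is symmetric about a plane containing the $x_3$-axis.
\end{theorem}

We also prove two criteria for axial symmetry, again for all $\gamma$.

\begin{theorem}\label{pole}
Let $0<\beta\le16\pi$ and $\gamma\ge0$. If a solution $u$ of \eqref{onsager} satisfies $\nabla u(S)=0$, then $u$ is axially symmetric.
\end{theorem}

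\begin{theorem}\label{cyclic}
Let $k\ge2$ be an integer, $0<\beta\le8\pi k$ and $\gamma\ge0$. If a solution $u$ of \eqref{onsager} is invariant under the rotation by $2\pi/k$ about the $x_3$-axis, then $u$ is axially symmetric.
\end{theorem}

\begin{corollary}\label{alternative}
Let $0<\beta\le16\pi$ and $\gamma\ge0$. A solution of \eqref{onsager} which is not axially symmetric has exactly one plane of symmetry through the $x_3$-axis, and its derivative at $S$ along this plane is not zero.
\end{corollary}

We do not prove that this last derivative vanishes, so the Conjecture itself is not settled here. When $\gamma=0$, any critical point can serve as $S$. Theorem \ref{pole} then gives a short proof, without Bol's inequality or rearrangement, of the axial symmetry from which the Chang--Yang conjecture was deduced in \cite{GM}.

The proofs rest on Proposition \ref{carleman}. It says that if two solutions $v_1,v_2$ of a mean field equation with weight $K$ and mass at most $16\pi$ are tangent at two points $p_1,p_2$, then
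\[
\int_{\Sp}\sinh^2\frac{v_1-v_2}{4}\ \Delta\Big(\frac{K}{|x-p_1|^2|x-p_2|^2}\Big)\le0 .
\]
We take $v_2$ to be a reflection of $v_1$. A degree argument selects the plane so that the Laplacian above is nonnegative outside one disc, and a Hardy inequality disposes of that disc.

The proposition is derived from the classical Carleman--H\"ormander identity for $\bar\partial$ \cite{Hormander}, and was suggested by Dong's formula for eigenfunctions on surfaces \cite{Dong}. Other integral identities with the weight $e^{-u}$ appear in the recent work \cite{CGMZ} on the case $\gamma=0$, $\beta=24\pi$. The idea of choosing a symmetry so that the difference of two solutions, or a Jacobi field, has a degenerate zero is taken from \cite{GL,GM,SSTW,GHMW}.

\section{Preliminaries}

Adding a suitable constant to $\beta u$, we obtain a smooth solution $v$ of
\begin{equation}\label{eq}
\Delta v+Ke^v=\sigma\quad\text{on }\Sp,\qquad \sigma:=\frac{\beta}{4\pi},
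\end{equation}
with $K=e^{-\gamma x_3}$. The measure $d\mu=Ke^v\,dA$ has mass $\beta$. We write
\[
z=\frac{x_1+ix_2}{1-x_3},\qquad r=|z|,
\]
so that $S$ is $z=0$ and $N$ is $z=\infty$. A \emph{stereographic coordinate} $\zeta$ is the composition of $z$ with a rotation of $\Sp$. The density of $\mu$ in such a coordinate is $\rho_\zeta=4Ke^v(1+|\zeta|^2)^{-2}$, and we put $\rho=\rho_z$.

We use Bol's inequality only on small discs, in order to bound $\rho$. The following form suffices (see \cite{Bandle,Suzuki}).\\ \\
{\bf Theorem B.} \textit{Let $w\in C^2(\overline{B_R})$ satisfy $\Delta w+e^w\ge0$ and $\int_{B_R}e^w\le8\pi$. Then for $0<t<R$}
\[
\Big(\int_{\partial B_t}e^{w/2}\Big)^2\ge\frac12\,m(t)\,(8\pi-m(t)),\qquad m(t):=\int_{B_t}e^w .
\]

We recall a standard consequence. The left side is at most $2\pi t\,m'(t)$. Hence, if $m(R)<8\pi$, the function $t^{-2}m(t)/(8\pi-m(t))$ is nondecreasing, and letting $t\to0$ gives
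\begin{equation}\label{center}
e^{w(0)}\le\frac{8}{R^2}\,\frac{m(R)}{8\pi-m(R)} .
\end{equation}

For the rest of this section assume $2<\sigma\le4$ and $\gamma>1$, and set
\[
\delta=\frac1{\sqrt{2(\gamma-1)}},\qquad \lambda=\sqrt{\gamma+1}=\sqrt{2+\frac1{2\delta^2}},\qquad
D_\zeta=-\frac{2(1+\gamma x_3)}{(1+|\zeta|^2)^2}.
\]
Note that $D_\zeta\le\delta^{-2}$ in every stereographic coordinate.

\begin{lemma}\label{KW}
We have $\displaystyle\int_{\Sp}\frac{|1+\lambda z|^2}{(1+r^2)^2}\,d\mu\le2\pi\sigma$.
\end{lemma}
{\bf Proof.} We use the Kazdan--Warner identities \cite{KW}. Multiply \eqref{eq} by $X\cdot\nabla v$, where $X$ is a conformal vector field, and recall that $\int(X\cdot\nabla v)\Delta v=0$. The rotation fields give $\int x_1\,d\mu=\int x_2\,d\mu=0$. The fields $X=\nabla x_j$ give
\[
\int e^v\,\nabla K\cdot\nabla x_j=(2-\sigma)\int x_j\,d\mu .
\]
For $j=1$ and $j=3$ this reads
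\[
\int x_1x_3\,d\mu=0,\qquad \gamma\int(1-x_3^2)\,d\mu=(\sigma-2)\int x_3\,d\mu .
\]
In particular $\int x_3\,d\mu>0$. Now
\[
\frac{4|1+\lambda z|^2}{(1+r^2)^2}=2-2x_3+\gamma(1-x_3^2)+2\lambda x_1(1-x_3),
\]
and the integral of this function is $2\beta-(4-\sigma)\int x_3\,d\mu\le8\pi\sigma$.\hfill$\Box$

\begin{proposition}\label{density}
Let $\zeta$ be a stereographic coordinate and $B=\{|\zeta-\zeta_0|\le R\}$, with $R\le\frac12$. Suppose that in the coordinate $z$ the set $B$ is a disc with a diameter contained in $[t_1,t_2]\subset(0,\infty)$. Let $M\ge0$ and $\ell>e^{MR^2/2}$ satisfy $D_\zeta\le M$ on $B$ and
\begin{equation}\label{ell}
\frac{\ell-1}{t}+\ell t\le\lambda\qquad\text{for }t=t_1,t_2 .
\end{equation}
Then
\[
\rho_\zeta(\zeta_0)\le\frac{8}{R^2\,(\ell^2e^{-MR^2}-1)} .
\]
\end{proposition}
{\bf Proof.} The set $\{1+\lambda\re z\ge\ell(1+r^2)\}$ is a disc centered on the real axis. By \eqref{ell} it contains $t_1$ and $t_2$, and hence it contains $B$. So $\mu(B)\le2\pi\sigma/\ell^2$ by Lemma \ref{KW}. In the coordinate $\zeta$,
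\[
\Delta\ln\rho_\zeta=-\rho_\zeta-4D_\zeta-\frac{4(4-\sigma)}{(1+|\zeta|^2)^2}.
\]
Thus $w=\ln\rho_\zeta+(M+4-\sigma)|\zeta-\zeta_0|^2$ satisfies $\Delta w\ge-\rho_\zeta\ge-e^w$ on $B$, and
\[
\int_Be^w\le\frac{8\pi e^{MR^2}}{\ell^2}\cdot\frac\sigma4\,e^{1-\sigma/4}\le\frac{8\pi e^{MR^2}}{\ell^2}<8\pi .
\]
The conclusion follows from \eqref{center}.\hfill$\Box$

\section{A Carleman type inequality}

In the next two statements $K$ is an arbitrary smooth positive function on $\Sp$.

\begin{proposition}\label{carleman}
Let $v_1,v_2$ be solutions of \eqref{eq} and $\varphi=v_1-v_2$. Suppose that $\varphi=O(|x-p_j|^{n_j+1})$ at finitely many distinct points $p_j$, where the $n_j$ are positive integers, and that $\sigma\le n+2$, where $n=\sum n_j\ge1$. Then
\begin{equation}\label{key}
\int_{\Sp\setminus\{p_j\}}\sinh^2\frac\varphi4\ \Delta\omega\le0,\qquad \omega:=K\prod_j|x-p_j|^{-2n_j}.
\end{equation}
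\end{proposition}
{\bf Proof.} Choose a stereographic coordinate $\zeta$ in which the points $p_j$ have finite coordinates $\zeta_j$, and put
\[
V_i=v_i-(n+2)\ln(1+|\zeta|^2),\qquad h=4K(1+|\zeta|^2)^n,\qquad q=\prod_j(\zeta-\zeta_j)^{n_j}.
\]
Then $h/|q|^2$ is a positive multiple of $\omega$, and
\[
\Delta V_i=-he^{V_i}-\frac{4(n+2-\sigma)}{(1+|\zeta|^2)^2}.
\]
With $\psi=-\frac12(V_1+V_2)$ this gives
\begin{equation}\label{phipsi}
\Delta\varphi=-2he^{-\psi}\sinh\frac\varphi2,\qquad \Delta\psi\ge he^{-\psi}\cosh\frac\varphi2 .
\end{equation}

Let $f=\varphi_\zeta/q$. At $\zeta_j$ we have $\Delta\varphi=O(|\zeta-\zeta_j|^{n_j+1})$, so the terms of degree $n_j+1$ and $n_j+2$ in the Taylor expansion of $\varphi$ are harmonic. Their $\zeta$-derivatives are holomorphic, and therefore $f\in C^1(\mathbb C)$. Near infinity, $\zeta^{n+2}f$ and $\psi-(n+2)\ln|\zeta|^2$ are smooth functions of $1/\zeta$. Thus $f$ is a $C^1$ section of the line bundle of degree $-n-2$ over $\Sp$, and $|f|^2e^\psi$ is its squared norm in a smooth metric.

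The adjoint of $\partial_{\bar\zeta}$ in $L^2(e^\psi)$ is $-(\partial_\zeta+\psi_\zeta)$, and $[\partial_{\bar\zeta},\partial_\zeta+\psi_\zeta]=\psi_{\zeta\bar\zeta}$. Hence
\[
\int_{\mathbb C}|f_{\bar\zeta}|^2e^\psi=\int_{\mathbb C}|f_\zeta+\psi_\zeta f|^2e^\psi+\int_{\mathbb C}\psi_{\zeta\bar\zeta}\,|f|^2e^\psi
\]
for smooth sections, and by approximation for $C^1$ sections. Dropping the first term on the right, we get
\[
\int_{\mathbb C}\frac{(\Delta\varphi)^2e^\psi}{|q|^2}\ge\int_{\mathbb C}\frac{\Delta\psi\,|\nabla\varphi|^2e^\psi}{|q|^2}.
\]
By \eqref{phipsi} it follows that
\[
\int_{\mathbb C}\frac{h}{|q|^2}\Big(2\sinh\frac\varphi2\ \Delta\varphi+\cosh\frac\varphi2\ |\nabla\varphi|^2\Big)\le0 .
\]
The expression in parentheses equals $4\Delta\cosh\frac\varphi2=8\Delta\sinh^2\frac\varphi4$. By conformal invariance, $\int_{\Sp}\omega\,\Delta\sinh^2\frac\varphi4\le0$. Now apply Green's formula outside discs of radius $t$ about the points $p_j$. The boundary terms are $O(t^2)$, and \eqref{key} follows.\hfill$\Box$

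\begin{corollary}\label{unique}
If, in addition, $\Delta\omega\ge0$ on $\Sp\setminus\{p_j\}$, then $v_1\equiv v_2$.
\end{corollary}
{\bf Proof.} Since $\Delta\omega>0$ near $p_1$, \eqref{key} shows that $\varphi$ vanishes on an open set. It solves a linear equation $\Delta\varphi+c(x)\varphi=0$ with smooth $c$, so $\varphi\equiv0$ by unique continuation.\hfill$\Box$\\

From now on $K=e^{-\gamma x_3}$ again. Observe that $|x-S|^2=2(1+x_3)$ and $|x-N|^2=2(1-x_3)$.

\begin{lemma}\label{axial}
Let $n_1\ge1$ and $0\le n_2\le n_1$. For every $\gamma\ge0$, the function $\omega=K(1+x_3)^{-n_1}(1-x_3)^{-n_2}$ satisfies $\Delta\omega>0$ away from the poles.
\end{lemma}
{\bf Proof.} We have
\[
\frac{\Delta\omega}{\omega}=n_1+n_2+2\gamma x_3+(1-x_3^2)\Big(\gamma+\frac{n_1}{1+x_3}-\frac{n_2}{1-x_3}\Big)^2 .
\]
This is positive if $x_3\ge0$. If $x_3<0$, the last term is at least
\[
(1-x_3^2)\Big(\gamma+\frac{2|x_3|}{1-x_3^2}\Big)^2\ge8\gamma|x_3|,
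\]
and the sum is again positive.\hfill$\Box$

\section{Proof of the main results}

We begin with the two criteria, which need only Section 3.\\ \\
{\bf Proof of Theorem \ref{cyclic}.} Let $v^*$ be the reflection of $v$ in any plane containing the axis. Then $\varphi=v-v^*$ is invariant under the rotation by $2\pi/k$ and odd under the reflection. So its Taylor expansion at $S$ contains only monomials $z^i\bar z^j$ with $i-j$ a nonzero multiple of $k$. Thus $\varphi=O(|x-S|^k)$, and likewise $\varphi=O(|x-N|^k)$. Since $\sigma\le2k$, Corollary \ref{unique} and Lemma \ref{axial} apply with $n_1=n_2=k-1$. Hence $v=v^*$ for every such plane.\hfill$\Box$\\ \\
{\bf Proof of Theorem \ref{pole}.} After a rotation about the axis, the Hessian of $v$ at $S$ is diagonal in the coordinates $x_1,x_2$. Let $v^*$ be the reflection of $v$ in $\{x_1=0\}$ or in $\{x_2=0\}$. Since $\nabla v(S)=0$, we have $v-v^*=O(|x-S|^3)$. Corollary \ref{unique} and Lemma \ref{axial}, with $n_1=2$ and $n_2=0$, give $v=v^*$ in both cases. So $v$ is invariant under the rotation by $\pi$, and Theorem \ref{cyclic} applies.\hfill$\Box$\\

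For Theorem \ref{main} we need four lemmas. The first one selects the plane. For $t\in[0,\infty]$ and $\vartheta\in\mathbb R$, let $g(t,\vartheta)$ be the derivative of $v$ at the point $z=te^{i\vartheta}$ in the direction $(-\sin\vartheta,\cos\vartheta,0)$, which is normal to the meridian of longitude $\vartheta$.

\begin{lemma}\label{degree}
For every smooth $v$ on $\Sp$ and every $\delta>0$, there is a $\vartheta$ for which one of the following holds:
\begin{enumerate}
\item[(i)] $g(a,\vartheta)=g_t(a,\vartheta)=0$ for some $a\in[0,\delta]$;
\item[(ii)] $g(\delta,\vartheta)=g(A,\vartheta)=0$ for some $A\in(\delta,\infty)$;
\item[(iii)] $g(a,\vartheta)=g(\infty,\vartheta)=0$ for some $a\in[0,\delta]$.
\end{enumerate}
\end{lemma}
{\bf Proof.} Suppose not. Consider the following loops, each parametrized by $\vartheta\in[0,2\pi]$:
\begin{align*}
&\big(g(a,\vartheta),\,g_t(a,\vartheta)\big),&&a\text{ going from }0\text{ to }\delta;\\
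&\Big(g(\delta,\vartheta),\,\frac{g(A,\vartheta)-g(\delta,\vartheta)}{\min\{1,A-\delta\}}\Big),&&A\text{ going from }\delta\text{ to }\infty;\\
&\big(g(a,\vartheta),\,g(\infty,\vartheta)-g(a,\vartheta)\big),&&a\text{ going from }\delta\text{ to }0 .
\end{align*}
They form a homotopy in $\mathbb R^2\setminus\{0\}$. When $\vartheta$ is replaced by $\vartheta+\pi$, the functions $g(0,\vartheta)$ and $g(\infty,\vartheta)$ change sign, while $g_t(0,\vartheta)$ is unchanged. So this shift takes the initial loop to its mirror image, and that loop has winding number zero. The final loop is odd under the shift, so its winding number is odd. This is a contradiction.\hfill$\Box$\\

In the next three lemmas $2<\sigma\le4$, $\gamma>1$, and $\delta$ is as in Section 2. For two points with real coordinates $z=a$ and $z=A$, possibly equal, the weight in \eqref{key} is a positive multiple of
\[
\omega=\frac{(1+r^2)^2\,e^{2\gamma/(1+r^2)}}{|z-a|^2|z-A|^2}.
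\]
Factors and terms containing $A$ are omitted when $A=\infty$. From here on, derivatives and integrals are Euclidean in the coordinate $z$. A direct computation gives
\begin{equation}\label{lap}
\Delta\omega=4\omega\,(|G|^2-D),\qquad G:=-\partial_z\ln\omega=\kappa\bar z+\frac1{z-a}+\frac1{z-A},
\end{equation}
where
\[
\kappa=\frac{1-2\delta^2r^2}{\delta^2(1+r^2)^2},\qquad D=D_z=\frac{1-r^2/r_0^2}{\delta^2(1+r^2)^3},\qquad r_0=\frac1{\sqrt{1+4\delta^2}} .
\]
Set $b=1-2\delta^2r^2$ and $\tau=b/(1+r^2)$. Then
\begin{equation}\label{tau}
\delta^2(1+r^2)\kappa=\tau,\qquad \delta^2(1+r^2)^2D=2\tau-1\le\tau^2 .
\end{equation}
Also $\delta^2\kappa\le1$. So with $\varepsilon:=\delta\kappa$ we have
\begin{equation}\label{eps}
D\le\varepsilon^2\le\kappa\qquad\text{wherever }\kappa\ge0 .
\end{equation}
This includes the region $\{r<r_0\}$, where $D>0$.

When $a=\delta<A<\infty$, let $d=A-\delta$ and let $\Omega$ be the open disc with diameter $[\delta,A]$. For $\im z\ge0$ write
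\[
z-\delta=r_1e^{i\alpha_1},\qquad A-z=r_2e^{-i\alpha_2},\qquad \theta=\alpha_1+\alpha_2,
\]
with $\alpha_1,\alpha_2,\theta\in[0,\pi]$. Then $z\in\Omega$ exactly when $\theta<\pi/2$, and
\begin{equation}\label{G}
G=\varepsilon+Pe^{-i\alpha_1}-\frac{e^{i\alpha_2}}{r_2},\qquad P:=\kappa r_1+\frac1{r_1}.
\end{equation}

\begin{lemma}\label{where}
(a) If $0\le a\le\delta$ and $A\in\{a,\infty\}$, then $\Delta\omega\ge0$.

(b) If $a=\delta<A<\infty$, then $\Delta\omega\ge0$ outside $\Omega$. If $\Delta\omega<0$ somewhere, then
\begin{equation}\label{A}
A\le2r_0-\delta\qquad\text{and}\qquad A^2\le\frac54+\frac{\delta^2}2 .
\end{equation}
\end{lemma}
{\bf Proof.} By \eqref{lap} and symmetry we need only consider points with $r<r_0$ and $\im z\ge0$.

(a) Here $G-\kappa a=\kappa(\bar z-a)+j/(z-a)$ with $j=1$ or $2$. Its modulus is $\kappa|z-a|+j/|z-a|\ge2\sqrt\kappa$. By \eqref{eps}, $|G|\ge2\sqrt\kappa-\varepsilon\ge\sqrt\kappa\ge\sqrt D$.

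(b) If $\theta\ge\pi/2$, then \eqref{G} gives $|G-\varepsilon|\ge P\ge2\sqrt\kappa$, and again $|G|^2\ge D$.

Now suppose that $|G|^2<D$ at $z$. Then $\theta<\pi/2$ and $|G|<\varepsilon\le P$. Taking the real part of $Ge^{i\alpha_1}$, we get
\[
\frac{\cos\theta}{r_2}>P-\varepsilon(1-\cos\alpha_1)\ge P\cos\theta .
\]
Hence $1/r_2>P\ge\max\{1/r_1,2\sqrt\kappa\}$. From $r_2<r_1$ we obtain $\frac12(\delta+A)<\re z<r_0$, which is the first bound. Since $\kappa$ decreases on $[0,r_0]$,
\[
A\le r+r_2\le r_0+\frac1{2\sqrt{\kappa(r_0)}}=\frac{1+\delta\sqrt{1+2\delta^2}}{\sqrt{1+4\delta^2}}\le\sqrt{1+\frac{1+2\delta^2}4},
\]
where the last step is the Cauchy--Schwarz inequality.\hfill$\Box$

\begin{lemma}\label{bound}
Let $A>\delta$ satisfy \eqref{A}. Then for $\delta\le r\le A$ we have $\kappa>0$ and
\[
\rho+124D_+\le\max\Big\{14\Lambda^2,\ \frac{256}{d^2}\Big\},
\]
where $\Lambda=\varepsilon+\sqrt{8\kappa}$ and $D_+=\max\{D,0\}$.
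\end{lemma}
{\bf Proof.} By \eqref{A}, $\delta<r_0$, and so $\delta<\frac58$. If $\delta\ge\frac12$, then $A\le\sqrt2-\frac12<0.915$. If $\delta\le\frac12$, then $A^2\le\frac{11}8$. In both cases $2\delta^2A^2<1$, so $\kappa>0$.

Rotating $v$ about the axis gives another solution, so it suffices to treat the point $z=r$. We apply Proposition \ref{density} in three cases.

\smallskip
\emph{Case 1: $\delta\ge\frac12$.} Here $\lambda>1.8$, $d<0.415$ and $D\le4$. Take
\[
\zeta=z,\quad\zeta_0=r,\quad R=0.2,\quad M=4,\quad \ell=1.3,\quad [t_1,t_2]=[0.3,\,1.115].
\]
Then \eqref{ell} holds and $\ell^2e^{-MR^2}>1.4$. So $\rho\le500$, and $\rho+124D_+\le996<256/d^2$.

\smallskip
\emph{Case 2: $\frac18\le\delta^2\le\frac14$ and $r\ge r_0$.} Here $D_+=0$, $\lambda\ge2$, $r_0\ge1/\sqrt2$ and $A<1.173$. The function $(\frac54+\frac{\delta^2}2)^{1/2}-\delta$ is decreasing, so $d<0.8$. On the disc of radius $0.2$ about $r$ we have $|z|>\frac12$ and $|z|^2/r_0^2>\frac12$, whence $D\le8\cdot\frac12\cdot(\frac45)^3<2.1$. Take
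\[
\zeta=z,\quad\zeta_0=r,\quad R=0.2,\quad M=2.1,\quad \ell=1.29,\quad [t_1,t_2]=[0.5,\,1.373].
\]
Then \eqref{ell} holds and $\ell^2e^{-MR^2}>1.5$. So $\rho\le400<256/d^2$.

\smallskip
\emph{Case 3: either $\delta^2\le\frac18$, or $\frac18\le\delta^2\le\frac14$ and $r\le r_0$.} Take
\[
\zeta=\frac{z-r}{1+rz},\quad\zeta_0=0,\quad R=0.4\,\delta,\quad M=\delta^{-2},\quad\ell=1.38 .
\]
The real diameter of $B$ has endpoints $r_\pm=(r\pm R)/(1\mp rR)$. If $\delta^2\le\frac18$, then $r<1.146$, $R<0.1415$ and $\lambda\ge\sqrt6$, and we take $t_2=1.54$. Otherwise $r<0.817$, $R\le0.2$ and $\lambda\ge2$, and we take $t_2=1.22$. In both cases $r_+\le t_2$ and \eqref{ell} holds at $t_2$.

Next, $r_-\ge t_1:=0.6\,\delta/(1+0.4\,\delta^2)$. Condition \eqref{ell} at $t_1$ follows from
\[
0.6\sqrt{\tfrac12+2\delta^2}\ge0.38+0.65\,\delta^2 .
\]
This is true for $\delta^2=0$ and $\delta^2=\frac14$, and in between by concavity in $\delta^2$. Since $\rho_\zeta(0)=(1+r^2)^2\rho(r)$, we conclude that
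\[
\delta^2(1+r^2)^2\rho\le\frac{50}{1.38^2e^{-0.16}-1}<81 .
\]
By \eqref{tau}, $\delta(1+r^2)\Lambda=\tau+\sqrt{8b}$. It therefore remains to show that
\begin{equation}\label{81}
14\,(\tau+\sqrt{8b})^2-124\,(2\tau-1)_+\ge81 .
\end{equation}
If $r>r_0$, then $\tau<\frac12$, $\delta^2\le\frac18$ and $r^2\le\frac{21}{16}$. So $b\ge\frac{43}{64}$ and $\tau>0.29$. Thus $\tau+\sqrt{8b}>2.6$, and \eqref{81} holds.

If $r\le r_0$, then $\eta:=1-\tau\in(0,\frac12]$ and
\[
\frac{1-b}{\eta}=\frac{2\delta^2(1+r^2)}{1+2\delta^2}\le\frac23 .
\]
Hence $\sqrt b\ge1-0.4\,\eta$ and $\tau+\sqrt{8b}\ge3.828-2.132\,\eta$. The left side of \eqref{81} is then at least $205-229\eta-124(1-2\eta)\ge81$.\hfill$\Box$

\begin{lemma}\label{hardy}
Let $a=\delta$ and let $A>\delta$ satisfy \eqref{A}. Suppose that the gradient of $\varphi(z)=v(z)-v(\bar z)$ vanishes at $\delta$ and at $A$. Then $U=\sinh\frac\varphi4$ satisfies $\int_\Omega U^2\Delta\omega\ge0$.
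\end{lemma}
{\bf Proof.} By symmetry we may work in $\Omega^+=\Omega\cap\{\im z>0\}$. There $\delta\le r\le A$, so Lemma \ref{bound} applies. Write $c=\cos\theta$, $s=\sin\theta$ and $J=|\nabla\theta|=d/(r_1r_2)$.

From $\Delta\varphi=\rho(\bar z)-\rho(z)$ we get
\[
\Delta U=-\rho_*U+\tfrac1{16}|\nabla\varphi|^2U,\qquad \rho_*:=\tfrac14\big(\sqrt{\rho(z)}+\sqrt{\rho(\bar z)}\big)^2 .
\]
The bound of Lemma \ref{bound} depends only on $r$, so it holds for $\rho_*$ as well.

Let $\chi=c\sqrt\omega$ and $\xi=\chi U$. Since $U$ vanishes to second order at $\delta$ and $A$, the function $\xi$ is Lipschitz, and it vanishes on $\partial\Omega^+$. Integration by parts gives
\[
\int_{\Omega^+}|\nabla\xi|^2=\int_{\Omega^+}\big(U^2|\nabla\chi|^2-\chi^2U\Delta U\big)\le\int_{\Omega^+}U^2\omega\,\big[(Js+|G|c)^2+\rho_*c^2\big].
\]
The map $\log\frac{z-\delta}{A-z}$ takes $\Omega^+$ conformally onto the strip $0<\theta<\pi/2$. On this interval the positive function $H=\sin\theta\cos^5\theta$ solves $-H''=(16-20\tan^2\theta)H$. Integrating $(\xi_\theta-\xi H'/H)^2\ge0$ over the strip, we obtain the Hardy inequality
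\[
\int_{\Omega^+}|\nabla\xi|^2\ge\int_{\Omega^+}J^2(16-20\tan^2\theta)\,\xi^2=\int_{\Omega^+}U^2\omega\,J^2(16c^2-20s^2).
\]
In view of these two estimates and \eqref{lap}, it is enough to prove that in $\Omega^+$
\begin{equation}\label{E}
E:=121(|G|^2-D)+J^2(16c^2-20s^2)-(Js+|G|c)^2\ \ge\ \rho_*c^2 .
\end{equation}

Let $y=\im z$. In the triangle with vertices $\delta$, $A$, $z$ we have $s=yJ$ and $d^2=r_1^2+r_2^2+2r_1r_2c$. Hence
\begin{equation}\label{triangle}
4r_1r_2\sqrt c\le d^2\le(1+c)(r_1^2+r_2^2).
\end{equation}
The second inequality gives
\[
|\im G|=y\big(\kappa+r_1^{-2}+r_2^{-2}\big)\ge\frac{\kappa s}J+\frac{Js}{1+c},
\]
and so, by \eqref{eps},
\[
(\im G)^2\ge J^2\,\frac{1-c}{1+c}+D_+s^2 .
\]
Put $X=|\re G|$. Using $(Js+|G|c)^2\le\frac32J^2s^2+3|G|^2c^2$, we find
\[
E\ge118X^2+J^2\Big(118\,\frac{1-c}{1+c}+16c^2-\frac{43}2s^2\Big)-\big(121-(121-3c^2)s^2\big)D_+ .
\]
The coefficient of $J^2$ equals
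\[
16c+(1-c)\Big(\frac{118}{1+c}-16c-\frac{43}2(1+c)\Big)\ge16c,
\]
and $121-(121-3c^2)s^2\le124c^2$. Therefore
\begin{equation}\label{E2}
E\ge118X^2+16cJ^2-124c^2D_+ .
\end{equation}

We bound the first two terms from below in two ways. The first inequality in \eqref{triangle} gives $16cJ^2\ge256c^2/d^2$. Next, $\frac1{z-\delta}+\frac1{A-z}=Je^{i(\alpha_2-\alpha_1)}$, so that
\[
G+Je^{i(\alpha_2-\alpha_1)}=\varepsilon+\Big(\kappa r_1+\frac2{r_1}\Big)e^{-i\alpha_1}.
\]
Let $c'=\cos(\alpha_2-\alpha_1)\in[c,1]$, and note that $\cos^2\alpha_1\ge\cos^2\alpha_1-\sin^2\alpha_2=cc'$. Taking real parts, we get $X+c'J\ge\Lambda\sqrt{cc'}$. Multiplying by $\sqrt{c/c'}\le1$ yields $X+\sqrt c\,J\ge c\Lambda$. By the Cauchy--Schwarz inequality,
\[
118X^2+16cJ^2\ge\frac{118\cdot16}{134}\,(X+\sqrt c\,J)^2\ge14c^2\Lambda^2 .
\]
Now \eqref{E} follows from \eqref{E2} and Lemma \ref{bound}.\hfill$\Box$\\ \\
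{\bf Proof of Theorem \ref{main}.} Suppose first that $\sigma\le3$. Let $v^*$ be the reflection of $v$ in a plane which contains the axis and is parallel to $\nabla v(S)$. Then $v-v^*=O(|x-S|^2)$. Corollary \ref{unique} and Lemma \ref{axial}, with $n_1=1$ and $n_2=0$, give $v=v^*$.

Now let $3<\sigma\le4$. Apply Lemma \ref{degree}, with $\delta$ as in Section 2 if $\gamma>1$ and with $\delta=1$ otherwise. After a rotation, $\vartheta=0$. The function $\varphi(z)=v(z)-v(\bar z)$ is odd across the real axis, and its normal derivative there, in the metric of $\Sp$, is $2g(\cdot,0)$. So $\varphi$ vanishes to third order at $a$ in case (i), and to second order at two points in cases (ii) and (iii). In each case Proposition \ref{carleman} applies with $n=2$.

If $\gamma\le1$, then $\Delta_{\Sp}\ln\omega=2+2\gamma x_3\ge0$, and $\varphi\equiv0$ by Corollary \ref{unique}. If $\gamma>1$, the same conclusion follows from Lemma \ref{where} and Corollary \ref{unique}, unless we are in case (ii) and \eqref{A} holds. In this remaining case, \eqref{key} and Lemma \ref{hardy} give
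\[
\int_{\mathbb C\setminus\Omega}\sinh^2\frac\varphi4\ \Delta\omega\le0 .
\]
On $\mathbb C\setminus\Omega$ we have $\Delta\omega\ge0$, with strict inequality near $\delta$. Hence $\varphi$ vanishes on an open set, and $\varphi\equiv0$ by unique continuation.\hfill$\Box$\\ \\
{\bf Proof of Corollary \ref{alternative}.} By Theorem \ref{pole}, $\nabla u(S)\ne0$. Every plane of symmetry through the axis is parallel to $\nabla u(S)$, so there is at most one. By Theorem \ref{main} there is at least one.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Bandle} C. Bandle, Isoperimetric Inequalities and Applications. Pitman, London (1980).

\bibitem{BGJM} D. Bartolucci, C. Gui, A. Jevnikar, A. Moradifam, A singular Sphere Covering Inequality: uniqueness and symmetry of solutions to singular Liouville-type equations. Math. Ann. 374 (2019), 1883--1922.

\bibitem{CGMZ} Z. Chen, C. Gui, A. Moradifam, S. Zhang, Uniqueness for the mean field equation on $\mathbb S^2$ and rigidity of stable CMC spheres. arXiv:2612.34686.

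\bibitem{Dong} R.-T. Dong, Nodal sets of eigenfunctions on Riemann surfaces. J. Differential Geom. 36 (1992), 493--506.

\bibitem{GL} N. Ghoussoub, C.-S. Lin, On the best constant in the Moser--Onofri--Aubin inequality. Comm. Math. Phys. 298 (2010), 869--878.

\bibitem{GHMW} C. Gui, F. Hang, A. Moradifam, X. Wang, Remarks on a mean field equation on $\mathbb S^2$. J. Math. Study 54 (2021), 81--88.

\bibitem{GM} C. Gui, A. Moradifam, The sphere covering inequality and its applications. Invent. Math. 214 (2018), 1169--1204.

\bibitem{GMU} C. Gui, A. Moradifam, Uniqueness of solutions of mean field equations in $\mathbb R^2$. Proc. Amer. Math. Soc. 146 (2018), 1231--1242.

\bibitem{Hormander} L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator. Acta Math. 113 (1965), 89--152.

\bibitem{KW} J. L. Kazdan, F. W. Warner, Curvature functions for compact 2-manifolds. Ann. of Math. 99 (1974), 14--47.

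\bibitem{Lin} C.-S. Lin, Uniqueness of solutions to the mean field equations for the spherical Onsager vortex. Arch. Ration. Mech. Anal. 153 (2000), 153--176.

\bibitem{LinDuke} C.-S. Lin, Topological degree for mean field equations on $S^2$. Duke Math. J. 104 (2000), 501--536.

\bibitem{SSTW} Y. Shi, J. Sun, G. Tian, D. Wei, Uniqueness of the mean field equation and rigidity of Hawking mass. arXiv:1706.06766.

\bibitem{Suzuki} T. Suzuki, Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 367--398.

\end{thebibliography}
\end{document}
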